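# Likelihood analysis of weak factor models of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi maximum likelihood estimator of a factor model with $N$ variables and $T$ observations when the factors may be weak. The likelihood is maximized over the whole parameter space, and the errors need only four moments. Let $\mu$ be the smallest eigenvalue of $\Lambda'\Sigma_{ee}^{-1}\Lambda$. The existing likelihood theory takes $\mu$ of order $N$. We obtain existence, uniqueness, rates of convergence and limiting distributions when $\mu$ is of larger order than $\sqrt{N/T}+N/T^2$ and $\ln N=o(T)$. These conditions are sharp. The first term is necessary for every estimator. The second is necessary for the likelihood estimator under positive excess kurtosis, but is not needed for consistency under normality. For normal errors and comparable $N$ and $T$, we also treat the critical case of bounded $\mu$.

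## 1. Introduction

Large panels are commonly summarized by a few latent factors, and the classical way to fit them is maximum likelihood. Bai and Li [3] developed the inferential theory for this estimator (MLE) when both $N$ and $T$ grow. They show that the loadings and the idiosyncratic variances are $\sqrt T$-consistent and asymptotically normal. Their factors are strong, meaning that $\mu$ is of order $N$, and their variance estimates are confined to a known compact interval.

Later work allows correlated errors [4, 5], relates the MLE to principal components [7], and treats nonlinear models [12]. The consistency proof is revisited in [14], and the restrictions on the variance estimates are relaxed in [20]. To our knowledge, all of this theory concerns strong factors. Weak factors have been studied for spectral estimators instead; see [6, 11, 13, 22].

In this paper we determine the range of factor strengths over which the likelihood theory holds. It is
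$$\mu\gg\sqrt{N/T}+N/T^2 .$$
When $N$ and $T$ are comparable, it suffices that $\mu\to\infty$, however slowly. When $N/T\to0$, $\mu$ may tend to zero, and the limiting variance acquires an additional term. Different factors may have strengths of different orders. No bounds are imposed on the estimates. We prove that zero variance estimates (Heywood cases) do not occur, a behavior anticipated in [23].

The difficulty is that the likelihood is nonconvex and singular at the boundary, and a weak factor contributes only a vanishing fraction of its value. An argument based on average consistency cannot detect such a factor. We concentrate out all loadings and variances exactly. At most $r$ terms of the resulting function can be close to singular at one time, and a determinant inequality offsets them. Individual loadings are then handled by deleting one variable, a device used for spectral estimators in [11, 13, 25].

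Section 2 states the assumptions, Section 3 derives the concentrated likelihood, and Section 4 fixes the rotation. Sections 5 and 6 give the results for the parameters and the factors. Section 7 shows that the conditions are sharp, Section 8 makes a comparison with principal components, and Section 9 concludes. Proofs are in the Appendix. We write $\|A\|$ for the operator norm, $\|A\|_{\rm F}$ for the Frobenius norm, $|A|$ for the determinant, and $P[A]$ for the projection onto the column space of $A$.

## 2. Factor models

For $i\le N$ and $t\le T$, let
$$z_{it}=\alpha_i+\lambda_i'f_t+e_{it},$$
where the number $r$ of factors is fixed and known. All parameters and distributions may change with $(N,T)$, and limits are taken as $N,T\to\infty$. Let $\Lambda=(\lambda_1,\dots,\lambda_N)'$ and $\Sigma_{ee}=\operatorname{diag}(\sigma_1^2,\dots,\sigma_N^2)$. Define
$$M=\Lambda'\Sigma_{ee}^{-1}\Lambda,\qquad \mu=\lambda_{\min}(M),\qquad h_i=\lambda_i'M^{-1}\lambda_i/\sigma_i^2,\qquad h=\max_ih_i,$$
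$$\gamma=N/T,\qquad \delta=\sqrt{N/T}+N/T^2,\qquad \epsilon=(\delta/\mu+h)^{1/2}.$$
The $h_i$ are the leverages of the variables, and they sum to $r$.

**Assumption A.** The $f_t$ are constants with $\sum_tf_t=0$, $T^{-1}\sum_tf_tf_t'=I_r$ and $T^{-1}\sum_t\|f_t\|^4\le C$.

**Assumption B.** The $e_{it}$ are independent, and identically distributed over $t$, with $Ee_{it}=0$, $Ee_{it}^2=\sigma_i^2>0$ and $Ee_{it}^4\le C\sigma_i^4$.

**Assumption C.**

- (C.1) $\|\lambda_i\|\le C\sigma_i$ for all $i$.
- (C.2) $\mu>0$ and $h\to0$.
- (C.3) $\delta/\mu\to0$.
- (C.4) $\ln N=o(T)$.

Since $h\le C^2/\mu$, condition (C.2) is automatic when $\mu\to\infty$. The assumptions of [3] imply B and (C.1)–(C.3), with $h=O(1/N)$. Two of our conditions are not in [3]. One is the fourth moment bound on the factors, which is standard [2]. The other is (C.4), without which the unrestricted MLE may fail to exist.

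Let $M_{zz}=T^{-1}\sum_t(z_t-\bar z)(z_t-\bar z)'$. The MLE $(\hat\Lambda,\hat\Sigma_{ee})$ minimizes
$$\ell(L,\Psi)=\ln|LL'+\Psi|+\operatorname{tr}\{M_{zz}(LL'+\Psi)^{-1}\}$$
over all $N\times r$ matrices $L$ and all positive definite diagonal $\Psi$.

We use two classical facts [18]. First, with $\mathcal R=M_{zz}-\hat\Lambda\hat\Lambda'-\hat\Sigma_{ee}$, the first-order conditions are
$$\operatorname{diag}(\mathcal R)=0,\qquad \mathcal R\hat\Sigma_{ee}^{-1}\hat\Lambda=0. \tag{2.1}$$
Second, if $(\hat\theta_k,\hat a_k)$ are the leading eigenpairs of $\hat\Sigma_{ee}^{-1/2}M_{zz}\hat\Sigma_{ee}^{-1/2}$, then
$$\hat\Sigma_{ee}^{-1/2}\hat\Lambda\hat\Lambda'\hat\Sigma_{ee}^{-1/2}=\sum_{k\le r}(\hat\theta_k-1)_+\hat a_k\hat a_k'. \tag{2.2}$$

## 3. A dual representation of the likelihood

Let $x_i\in\mathbb R^T$ have entries $(z_{it}-\bar z_i)/\sqrt T$, and let $X$ have rows $x_i'$, so that $M_{zz}=XX'$. For a $T\times r$ matrix $W$ with $\|W\|<1$, put
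$$\Omega=I-WW',\qquad Q(W)=\sum_{i=1}^N\ln(x_i'\Omega x_i)-\ln|\Omega| .$$

**Proposition 3.1.** *Suppose that no $x_i$ is zero. Then $\inf\ell=N+\inf Q$. The minimizers of $\ell$ are exactly the pairs $L=XW$, $\psi_i=x_i'\Omega x_i$, where $W$ minimizes $Q$. Such a $W$ also minimizes $\operatorname{tr}(B\Omega)-\ln|\Omega|$ when $B=\sum_ix_ix_i'/\psi_i$ is held fixed.*

To see this, consider the variational form of the EM objective [21],
$$\sum_i\Big[\ln\psi_i+\frac{\|x_i-Gl_i\|^2+l_i'Vl_i}{\psi_i}\Big]+\operatorname{tr}(G'G+V)-\ln|V|-r,$$
where $G$ is $T\times r$ and $V>0$. Its minimum over $(G,V)$ is $\ell(L,\Psi)$, attained at $V=(I+L'\Psi^{-1}L)^{-1}$ and $G=X'\Psi^{-1}LV$.

Now put $A=G'G+V$ and $W=GA^{-1/2}$. The minimum over $(L,\Psi)$ is attained at $l_i=A^{-1}G'x_i$ and $\psi_i=x_i'\Omega x_i$. It equals $N+Q(W)+(\operatorname{tr}A-\ln|A|-r)$. The last term is nonnegative and vanishes only at $A=I$, which proves the first two claims. The third follows by bounding each logarithm in $Q$ by its tangent at the minimizer.

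## 4. Identification conditions

The likelihood determines $\hat\Lambda$ only up to an orthogonal matrix. Let $\tilde\lambda_i$ and $\tilde\sigma_i^2$ be the slope and the mean squared residual in the infeasible regression of $z_{it}$ on $(1,f_t')$. Thus $\tilde\lambda_i=\lambda_i+T^{-1}\sum_tf_te_{it}$.

Unless stated otherwise, $\hat\Lambda$ is rotated to minimize $\sum_i\|\hat\lambda_i-\tilde\lambda_i\|^2/\sigma_i^2$. This is a single orthogonal rotation for all variables, and a choice of sign when $r=1$. The normalizations IC1–IC5 of [3] are discussed after Corollary 5.1.

## 5. Asymptotic properties of the likelihood estimators

We begin with existence.

**Proposition 5.1.** *Under Assumptions A–C there is $c>0$ such that, with probability tending to one, the MLE exists, is unique up to rotation, and satisfies $\min_i\hat\sigma_i^2/\sigma_i^2\ge c$. Moreover, $\max_i|\hat\sigma_i^2/\tilde\sigma_i^2-1|\to0$ in probability.*

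The next two theorems extend Theorems 5.1, 5.2 and 5.4 of [3].

**Theorem 5.1.** *Under Assumptions A–C,*
$$\frac1N\sum_i\frac{\|\hat\lambda_i-\lambda_i\|^2}{\sigma_i^2}=O_p\Big(\frac{1+\mu^{-1}}T\Big),\qquad \frac1N\sum_i\Big(\frac{\hat\sigma_i^2}{\sigma_i^2}-1\Big)^2=O_p\Big(\frac1T\Big).$$

**Theorem 5.2.** *Under Assumptions A–C, let $j$ be any nonrandom index, which may depend on $(N,T)$. Put $g_{jt}=M^{-1}\sum_{i\ne j}\lambda_ie_{it}/\sigma_i^2$. Then*
$$\frac{\sqrt T}{\sigma_j}(I+M^{-1})^{-1/2}\Big[\hat\lambda_j-\lambda_j-\frac1T\sum_t(f_t+g_{jt})e_{jt}\Big]=O_p\big(\epsilon\sqrt{1+Nh_j}\big), \tag{5.1}$$
$$\sqrt T(\hat\sigma_j^2-\tilde\sigma_j^2)/\sigma_j^2=O_p\big(\epsilon\sqrt{1+Nh_j}\big). \tag{5.2}$$
*If $\epsilon^2Nh_j\to0$, and in particular if $Nh_j=O(1)$, then*
$$\frac{\sqrt T}{\sigma_j}(I+M^{-1})^{-1/2}(\hat\lambda_j-\lambda_j)\xrightarrow{d}\mathcal N(0,I_r). \tag{5.3}$$
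*If in addition $e_{jt}/\sigma_j$ has a fixed law with excess kurtosis $\kappa$, then $\sqrt T(\hat\sigma_j^2/\sigma_j^2-1)\xrightarrow{d}\mathcal N(0,2+\kappa)$.*

*Remarks.* The variance in (5.3) agrees in the limit with that of regression on observed factors exactly when $\mu\to\infty$. Since $\sum_ih_i=r$, the condition on $h_j$ holds for all but a vanishing fraction of the variables. It holds for every variable when the factors are strong, and also when $N\asymp T$ and $\mu/\sqrt N\to\infty$.

**Corollary 5.1.** *Under Assumptions A–C, suppose that $\mu\ge cN$. Then $(\hat\lambda_j-\tilde\lambda_j)/\sigma_j=o_p(T^{-1/2})$ for every $j$, and $N^{-1}(\hat\Lambda'\hat\Sigma_{ee}^{-1}\hat\Lambda-M)=o_p(T^{-1/2})$.*

Under the conditions of [3], the estimator for each of IC1–IC5 is a smooth function of $\hat\lambda_j$, $\hat\lambda_1,\dots,\hat\lambda_r$ and $N^{-1}\hat\Lambda'\hat\Sigma_{ee}^{-1}\hat\Lambda$. Its limiting distribution therefore follows from the corollary by the delta method.

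## 6. Asymptotic properties for the estimated factors

Let $\hat f_t=(\hat\Lambda'\hat\Sigma_{ee}^{-1}\hat\Lambda)^{-1}\hat\Lambda'\hat\Sigma_{ee}^{-1}(z_t-\bar z)$ be the GLS estimator.

**Theorem 6.1.** *Under Assumptions A–C, $T^{-1}\sum_t\|\hat f_t-f_t\|^2=O_p\{(1+\delta)/\mu\}$.*

Thus the factors are consistently estimated when $T=O(N)$. By Theorem 5.1, the column space of $\Sigma_{ee}^{-1/2}\Lambda$ is consistently estimated when $N=O(T)$.

The term $N/T^2$ in $\delta$ matters only when $N\gg T^3$. Under normality it is not needed for these conclusions.

**Theorem 6.2.** *If the errors are normal, then Proposition 5.1 (apart from uniqueness) and Theorems 5.1 and 6.1 remain true when $\delta$ is replaced by $\sqrt{N/T}$ throughout.*

## 7. Sharpness of the conditions

We first consider the boundary of (C.3). There the MLE behaves like principal components computed with known variances.

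**Theorem 7.1.** *Let Assumptions A and B hold with normal errors. Suppose that $N/T\to\gamma_0\in(0,\infty)$, $\max_i\|\lambda_i\|/\sigma_i\to0$, and $M\to\operatorname{diag}(\mu_1,\dots,\mu_r)$ with $\infty>\mu_1\ge\dots\ge\mu_r\ge0$. Then an MLE exists with probability tending to one, and $\max_i|\hat\sigma_i^2/\sigma_i^2-1|\to0$ in probability, uniformly over all maximizers.*

*Take $\hat\Lambda'\hat\Sigma_{ee}^{-1}\hat\Lambda$ diagonal with decreasing entries. If $\mu_k>\sqrt{\gamma_0}$ is simple, the squared cosine between the $k$th columns of $\Sigma_{ee}^{-1/2}\hat\Lambda$ and $\Sigma_{ee}^{-1/2}\Lambda$ converges in probability to $(\mu_k^2-\gamma_0)/(\mu_k^2+\gamma_0\mu_k)$.*

The next theorem shows that each of our rate conditions is needed.

**Theorem 7.2.** *Let $r=1$ and $\sigma_i=1$.*

*(a) Fix $K>0$ and let $\ln N=o(T)$. Consider the sequences of models with normal errors that satisfy A, (C.1), (C.2) and $\mu/\sqrt{N/T}\to K$. No estimator of the direction of $\Lambda$, or of the direction of $(f_1,\dots,f_T)$, is consistent for all of them.*

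*(b) Let the errors be i.i.d. with a fixed bounded law of excess kurtosis $\kappa>0$. Let $N/T^3\to\infty$, $\ln N=o(T)$, $T$ even, $f_t=(-1)^t$ and $\lambda_i=\sqrt a/T$, where $0<a<\kappa/2$. Thus $\mu=aN/T^2$. With probability tending to one, the factor estimated by any MLE makes an angle with the true factor that exceeds a positive constant.*

*(c) For every $b>0$ there is a bounded error law such that, if $\lambda_i=1$ and $N\ge e^{bT}$, the likelihood is unbounded with probability tending to one.*

*(d) Let $N=T$, and let $k_N\to\infty$ arbitrarily slowly. There are models with normal errors satisfying A–C and $Nh_1\le k_N$ for which $\sqrt T(|\hat\lambda_1|-|\lambda_1|)\to-\infty$ in probability.*

Part (a) is a version, for our class of models, of known minimax bounds [9]. In part (b) the likelihood prefers a spurious factor, concentrated on a single date, to the true one.

## 8. Comparison with the principal components method

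For principal components, the inferential theory of [13] assumes sub-Gaussian errors. With a diagonal error covariance it requires at least
$$\lambda_{\min}(\Lambda'\Lambda)/\max_i\sigma_i^2\ge C(1+N/T)\ln\max(N,T).$$
The left side is at most $\mu$, and the right side is of larger order than $\delta$. On the other hand, [13] permits cross-sectional correlation.

Spectral methods that correct the diagonal of the Gram matrix also reach weak signals [25, 26], under sub-Gaussian noise and with conditions expressed through the largest noise variances. Condition (C.3) has no logarithm, needs four moments, and does not depend on the units of the variables.

## 9. Conclusion

The rates and limiting distributions of the MLE hold without restrictions on the parameter space whenever $\mu\gg\sqrt{N/T}+N/T^2$ and $\ln N=o(T)$. This range cannot be enlarged under Assumption B.

We have not treated correlated errors or the distribution of individual factor scores. We also do not obtain a limiting distribution for variables with large $\epsilon^2Nh_j$, or for normal errors in the additional range covered by Theorem 6.2.

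## Appendix A: Preliminary results

By scale equivariance we take $\sigma_i=1$. By passing to subsequences, it suffices to treat $\gamma\ge c$ (Appendix B) and $\gamma\to0$ (Appendix C). The constants $c,C$ may change from line to line. Inequalities between random quantities are understood to hold with probability tending to one.

Let $\mathbb H$ be the orthogonal complement of the constant vector in $\mathbb R^T$. Let $F$ have rows $f_t'/\sqrt T$, so that $F'F=I$. Let $\Pi$ be the projection onto the complement of $F$ in $\mathbb H$. Let $\xi_i$ have entries $(e_{it}-\bar e_i)/\sqrt T$, and let $\Xi$ have rows $\xi_i'$. Then
$$X=\Lambda F'+\Xi,\qquad \tilde\Lambda=XF,\qquad \tilde\sigma_i^2=\|\Pi\xi_i\|^2 .$$
Write $\tilde\Psi=\operatorname{diag}(\tilde\sigma_i^2)$ and $q_j=\{(1+Nh_j)/T\}^{1/2}$. By (2.1),
$$\hat\sigma_i^2-\tilde\sigma_i^2=\|\tilde\lambda_i\|^2-\|\hat\lambda_i\|^2. \tag{A.1}$$
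Taking expectations gives
$$\|\tilde\Lambda-\Lambda\|_{\rm F}^2+\|\tilde\Psi-I\|_{\rm F}^2+\sum_i(\|\xi_i\|^2-1)^2=O_p(\gamma). \tag{A.2}$$
For symmetric $A>-I$, summing over eigenvalues gives
$$\operatorname{tr}A-\ln|I+A|\ge c\min(\|A\|_{\rm F},\|A\|_{\rm F}^2). \tag{A.3}$$

Besides standard concentration inequalities [24], we use two results. Latała's inequality [17] states that, for a matrix $Y$ with independent centered entries,
$$E\|Y\|\le C\Big[\max_i\Big(\sum_tEy_{it}^2\Big)^{1/2}+\max_t\Big(\sum_iEy_{it}^2\Big)^{1/2}+\Big(\sum_{i,t}Ey_{it}^4\Big)^{1/4}\Big].$$
Let $\zeta_i$ be independent random signs. The contraction principle [19, Theorem 4.12] states that, for 1-Lipschitz functions $\phi_i$ with $\phi_i(0)=0$ and any bounded set of vectors $u$,
$$E\sup_u\Big|\sum_i\zeta_i\phi_i(u_i)\Big|\le2E\sup_u\Big|\sum_i\zeta_iu_i\Big|.$$

An asymptotic result related to the first lemma, for i.i.d. entries, is given in [10].

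**Lemma A.1.** *Let $Y$ be $m\times n$, with rows $y_i'$ and independent centered entries whose fourth moments are at most $C$. Then $E\|\sum_i\zeta_iy_iy_i'\|$ and $E\|Y'Y-EY'Y\|$ are at most $C(\sqrt{mn}+n)$.*

*Proof.* The second bound follows from the first by symmetrization. By adding zero rows we may assume $m\ge n$.

The diagonal of $\sum_i\zeta_iy_iy_i'$ has expected Frobenius norm at most $C\sqrt{mn}$. The off-diagonal part is four times the average of its $(J,J^c)$ blocks over all subsets $J$ of the columns. It therefore suffices to bound $E\|Y_1'Y_2\|$ for independent matrices $Y_1,Y_2$ that satisfy the hypothesis.

Put $\tau=(m/n)^{1/4}$. Write $Y_k=Y_k^a+Y_k^b$ by splitting the entries at absolute value $\tau$ and centering both parts. The entries of $Y_k^b$ have variance at most $C/\tau^2$, so Latała's inequality gives $E\|Y_k^b\|\le C(mn)^{1/4}$. This handles $Y_1^{b\prime}Y_2^b$.

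Conditionally on $Y_2^b$, Hoeffding's inequality and a net of the unit sphere give $E\|Y_1^{a\prime}Y_2^b\|\le C\tau\sqrt n\,E\|Y_2^b\|\le C\sqrt{mn}$. The other mixed term is the same.

Finally, for a unit vector $u$, each coordinate $w$ of $Y_k^au$ is $C\tau$-sub-Gaussian with $Ew^4\le C$. Hence for $p\ge2$,
$$E|w|^p\le(Ew^4)^{1/2}(E|w|^{2p-4})^{1/2}\le C(C\tau\sqrt p)^{p-2}.$$
Thus $u'Y_1^{a\prime}Y_2^av$ is a sum of $m$ independent centered terms with $p$th moments at most $Cp!(C\tau^2)^{p-2}$. Bernstein's inequality and a net give $E\|Y_1^{a\prime}Y_2^a\|\le C(\sqrt{mn}+\tau^2n)\le C\sqrt{mn}$. ∎

**Lemma A.2.** *There is $c_0\in(0,1)$ such that, with probability tending to one:*

*(a) $\|\Pi\sum_{i\in J}a_i\xi_i\|\ge c_0\|a\|$ for all $a$ and all sets $J$ of at most $r+1$ indices;*

*(b) $\|\Pi\xi_i\|\ge c_0\max(\|x_i\|,\|\xi_i\|)$ for all $i$.*

*Proof.* (a) We use the small-ball method [16]. Fix $J$. For a unit vector $a$ and any $(b_0,b)$, the Paley–Zygmund inequality gives
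$$P\Big(\Big|\sum_{i\in J}a_ie_{it}-b_0-b'f_t\Big|\ge\tfrac12\Big)\ge p,$$
where $p>0$ is a constant. These events form a class of bounded VC dimension. Hence, outside an event of probability $Ce^{-cT}$, each of them occurs for at least $pT/2$ dates. Then $\|\Pi\sum_Ja_i\xi_i\|^2\ge p/8$. Take a union bound over $J$ and use (C.4).

(b) By (a) and (C.1), it suffices to exclude $K:=\|F'\xi_i\|>A\|\Pi\xi_i\|$ for a large constant $A$. In that event $K\ge cA$. Write $e_{it}=w_t+\sqrt T(\Pi\xi_i)_t$, where $w_t=\bar e_i+f_t'F'\xi_i$.

By Assumption A and the Paley–Zygmund inequality, $|w_t|\ge K/2$ on at least $p'T$ dates. The second term exceeds $K/4$ in absolute value on at most $16T/A^2$ dates. So $|e_{it}|\ge cA/4$ on at least $p'T/2$ dates. For large $A$ this has probability at most $2^T(C/A^2)^{p'T/2}\le e^{-T}$. A union bound over $i$ completes the proof. ∎

## Appendix B: Proofs when $N/T$ is bounded away from zero

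Here $\mu\to\infty$, $c\le\delta\le C\gamma$ and $\epsilon^2\asymp\delta/\mu$. Centering the columns of $W$ does not increase $Q$, and by Section 3 every minimizer is centered. We therefore work in $\mathbb H$.

Put $s_i=\max(\|\xi_i\|^2,c_0^2)$ and $\varphi(y)=\min(y^2,y^4)$. By Lemma A.2, $s_i=\|\xi_i\|^2$ for all $i$.

**Lemma B.1.** *For some nonrandom $\bar\gamma\in[0,2\gamma]$:*

*(a) $\sum_i\xi_i\xi_i'/s_i=\bar\gamma I+O_p(\sqrt\gamma)$ and $\|\Xi\|^2=O_p(\gamma)$;*

*(b) $\sup_{\|v\|=1}\sum_i\varphi(v'\xi_i)\le CN/T^2+O_p(\sqrt\gamma)$, and so $\max_is_i=O_p(\delta)$;*

*(c) $M^{-1/2}\sum_i\lambda_i\xi_i'/s_i=O_p(1)$ and $M^{-1/2}(\sum_i\lambda_i\lambda_i'/s_i)M^{-1/2}=I+o_p(1)$.*

*Proof.* The coordinates of $\xi_i$ are exchangeable and sum to zero. Hence $E(\xi_i/s_i)=0$, and $E(\xi_i\xi_i'/s_i)$ is a multiple of the identity on $\mathbb H$ with trace at most one.

Lemma A.1 gives $E\|\sum_i\zeta_i\xi_i\xi_i'\|\le C\sqrt\gamma$ and the bound on $\|\Xi\|$. Now symmetrize and apply the contraction principle to $u_i=(v'\xi_i)^2$. For (a) use $\phi_i(u)=u/s_i$. For (b) use $\phi_i(u)=\min(u,u^2)$ and $E(v'\xi_i)^4\le C/T^2$.

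Part (c) follows from $\sum_ih_i=r$, a variance calculation, and $E|1/s_i-1|\le CT^{-1/2}$. ∎

For any $W$, define
$$\Omega_f=F'\Omega F,\qquad \omega_i=\lambda_i'\Omega_f\lambda_i,\qquad \rho=\sum_i\omega_i=\operatorname{tr}(M\Omega_f),\qquad b_i=2\lambda_i'F'\Omega\xi_i-\|W'\xi_i\|^2 .$$
Let $y_i=\|P[(F,W)]\xi_i\|$. Then
$$x_i'\Omega x_i=s_i+\omega_i+b_i,\qquad 0\le\omega_i\le C,\qquad |b_i|\le2\sqrt{\omega_i}\,y_i+y_i^2 .$$
By Lemma B.1, uniformly in $W$,
$$\sum_i\frac{\omega_i}{s_i}=(1+o_p(1))\rho,\qquad \sum_i\frac{b_i}{s_i}=-\bar\gamma\|W\|_{\rm F}^2+O_p(\sqrt\rho+\sqrt\gamma),\qquad \sum_i\varphi(y_i)=O_p(\delta). \tag{B.1}$$

**Step 1: A global bound.** Let $c_1=c_0^2/(r+1)$ and $J=\{i:x_i'\Omega x_i<c_1\}$. The set $J$ has at most $r$ elements. Otherwise, some combination $x=\sum a_ix_i$ of $r+1$ of these vectors, with $\|a\|=1$, has $W'x=0$. Then $\|x\|^2=x'\Omega x<(r+1)c_1$, which contradicts Lemma A.2(a).

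Let $Y=(F,(x_i)_{i\in J})$, so that $|Y'Y|\ge c_0^{2r}$. The eigenvalues of $\Omega$ lie in $(0,1]$. Interlacing and the Hadamard–Fischer inequality therefore give
$$c_0^{2r}|\Omega|\le|Y'\Omega Y|\le|\Omega_f|\prod_{i\in J}x_i'\Omega x_i . \tag{B.2}$$

For $i\notin J$ we claim that
$$\ln(x_i'\Omega x_i/s_i)\ge(c\omega_i+b_i)/s_i-C\varphi(y_i). \tag{B.3}$$
Put $u=\omega_i/s_i\le C$ and $\beta=b_i/s_i$, so that $|\beta|\le C(\sqrt u\,y_i+y_i^2)$. If $y_i$ is below a small constant $y_0$, then
$$\ln(1+u+\beta)\ge\ln(1+u)+\frac\beta{1+u}-\beta^2\ge2cu+\beta-u|\beta|-\beta^2\ge cu+\beta-Cy_i^4 .$$
If $y_i\ge y_0$, then $u+|b_i|\le Cy_i^2\le C\varphi(y_i)$. Also $s_i/(x_i'\Omega x_i)\le1+|b_i|/c_1$. This proves (B.3).

For $i\in J$ we have $\ln s_i+(c\omega_i+b_i)/s_i\le C+s_i=O_p(\delta)$. Combining this with (B.1)–(B.3) gives, uniformly in $W$,
$$Q(W)\ge\sum_i\ln s_i-r\bar\gamma+c\rho-\ln|\Omega_f|-O_p(\delta).$$
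At $W_0=F(I-M^{-1})^{1/2}$ we have $\rho=r$. Using $\ln(1+u)\le u$, (B.1) and $\gamma/\mu\le\delta$,
$$Q(W_0)\le\sum_i\ln s_i-r\bar\gamma+\ln|M|+O_p(\delta).$$
Hence $c\rho-\ln|M\Omega_f|\le O_p(\delta)$ on the set $\{Q\le Q(W_0)\}$. Since $\ln|M\Omega_f|\le r\ln(\rho/r)$, uniformly on this set
$$\rho=O_p(\delta),\qquad \operatorname{tr}\Omega_f\le\rho/\mu=O_p(\epsilon^2). \tag{B.4}$$

**Step 2: Existence and rates.** Rotate $W$ so that $F'W=(I-\Omega_f)^{1/2}$. Then $\|W-F\|_{\rm F}^2\le2\operatorname{tr}\Omega_f$ and $\|M^{1/2}(F'W-I)\|_{\rm F}^2\le\operatorname{tr}(M\Omega_f^2)\le\rho^2/\mu$. Thus
$$\|W-F\|=O_p(\epsilon),\qquad \|M^{1/2}(F'W-I)\|=O_p(\epsilon\sqrt\gamma). \tag{B.5}$$
So $\|\Omega-\Pi\|=O_p(\epsilon)$. By Lemma A.2(b), uniformly in $i$,
$$x_i'\Omega x_i=(1+O_p(\epsilon))\tilde\sigma_i^2\asymp s_i\ge c_0^2. \tag{B.6}$$
On $\{Q\le Q(W_0)\}$, $|\Omega|$ is therefore bounded away from zero for the given sample. The set is compact, so a minimizer exists. This proves Proposition 5.1 apart from uniqueness.

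At a minimizer, $XW-\tilde\Lambda=\Lambda(F'W-I)+\Xi(W-F)=O_p(\epsilon\sqrt\gamma)$. If $R$ is the further rotation required by Section 4, it follows that $\tilde\Lambda(R-I)=O_p(\epsilon\sqrt\gamma)$.

Moment calculations give $M^{-1/2}\Lambda'\Xi F=O_p(T^{-1/2})$ and $F'\Xi'\Xi F=\gamma(I+o_p(1))$. Hence $\tilde\Lambda'\tilde\Lambda\ge(M+\gamma I)/2$, and (B.5) also holds for $WR$. We use that rotation for $\hat\Lambda$.

By (A.1), $|\hat\sigma_i^2-\tilde\sigma_i^2|\le C\|\hat\lambda_i-\tilde\lambda_i\|$ when $s_i\le4$. For the other indices use (B.6), and note that $\sum_{s_i>4}s_i^2=O_p(\gamma)$ by (A.2). We obtain
$$\|\hat\Lambda-\tilde\Lambda\|_{\rm F}+\|\hat\Sigma_{ee}-\tilde\Psi\|_{\rm F}=O_p(\epsilon\sqrt\gamma). \tag{B.7}$$
With (A.2) this proves Theorem 5.1.

The first-order condition for $Q$ is $X'\hat\Sigma_{ee}^{-1}XW=W(I-W'W)^{-1}$. So the matrix with rows $\hat f_t'/\sqrt T$ equals $W(W'W)^{-1}$, and (B.5) proves Theorem 6.1.

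**Step 3: The weighted Gram matrix.** Let $Q_*$ be $Q$ without its $j$th logarithm. Deleting one variable leaves a matrix at least $(1-h)M$ in place of $M$. So Steps 1 and 2 apply to a minimizer $W_*$ of $Q_*$, which we choose as a function of the other variables. In Steps 3 and 4, sums over variables omit $j$. Put
$$d_i=1/(x_i'\Omega_*x_i),\qquad B=\sum_id_ix_ix_i',\qquad m(v)=\|M^{1/2}F'v\|^2,\qquad n(v)=\sum_i(x_i'v)^4/s_i^2 .$$
We have $y^4/s_i^2\le C\varphi(y)$ whenever $y^2\le s_i$. Hence, uniformly over unit vectors $v$, and with $\omega_i,y_i$ evaluated at $W_*$,
$$n(v)\le Cm(v)+O_p(\delta),\qquad \sum_i(d_is_i-1)^2\le C\sum_i(\omega_i^2+y_i^4)/s_i^2=O_p(\delta).$$
By the Cauchy–Schwarz inequality, $v'Bv=\sum_i(x_i'v)^2/s_i+O_p(\sqrt{\delta\,n(v)})$. Lemma B.1 then gives
$$\tfrac12m(v)-O_p(\delta)\le v'Bv-\bar\gamma\le2m(v)+O_p(\delta).$$

Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $B$, and let $V=(v_1,\dots,v_r)$ hold the leading eigenvectors. Put $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r)$ and $\nu_k=\theta_k-\theta_{r+1}$. The min–max principle gives $\theta_{r+1}=\bar\gamma+O_p(\delta)$, and hence
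$$\nu_r\ge\mu/3,\qquad m(v_k)+n(v_k)\le C\nu_k,\qquad n(u)=O_p(\delta)\ \text{ uniformly over unit }u\perp V. \tag{B.8}$$

**Step 4: Quadratic growth.** Any $W$ can be rotated so that $W=VW_1+W_2$, with $V'W_2=0$ and $W_1$ symmetric and positive semidefinite. Put
$$K=I-W'W,\qquad Z=W_2'W_2,\qquad A=\Theta^{1/2}K\Theta^{1/2}-I .$$
Then $W_1^2=I-K-Z$ and $|\Omega|=|K|$. Since $\operatorname{tr}(W_2'BW_2)\le\theta_{r+1}\operatorname{tr}Z$, the value of $\operatorname{tr}(B\Omega)-\ln|\Omega|$ at $W$ exceeds its value at $V(I-\Theta^{-1})^{1/2}$ by at least
$$\mathcal G=\operatorname{tr}A-\ln|I+A|+\sum_k\nu_kZ_{kk}\ge0 .$$
By Proposition 3.1, it follows that $W_*W_*'=V(I-\Theta^{-1})V'$.

Now let $W$ minimize $Q$. By (B.5), $\|K\|+\|Z\|=o_p(1)$. Put
$$\Delta=WW'-W_*W_*'=V(\Theta^{-1}-K-Z)V'+VW_1W_2'+W_2W_1V'+W_2W_2'$$
and $t_i=-d_ix_i'\Delta x_i$. By (B.6), $1+t_i\ge c$, so $\ln(1+t_i)\ge t_i-Ct_i^2$. Therefore
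$$Q_*(W)-Q_*(W_*)\ge\mathcal G-C\sum_it_i^2 .$$

We show that $\sum_it_i^2=o_p(1)\mathcal G$. A term $auv'$ of $\Delta$, with unit vectors $u,v$, contributes to $(t_i)$ a vector of squared length at most $Ca^2\sqrt{n(u)n(v)}$. We apply (B.8) to each term. For the first block, (A.3) and $\nu_k\le\theta_k$ give
$$(K-\Theta^{-1})_{kl}^2\sqrt{\nu_k\nu_l}\le|A_{kl}|\,|(K-\Theta^{-1})_{kl}|\le\|A\|\min\{\|A\|/\theta_r,\,o_p(1)\}=o_p(1)\mathcal G .$$
Also $Z_{kl}^2\sqrt{\nu_k\nu_l}\le\|Z\|\mathcal G$. The last block contributes at most $O_p(\delta)\|Z\|^2\le O_p(\delta/\mu)\mathcal G$.

For the cross terms, let $\iota_k$ denote the $k$th coordinate vector. We have $\|(I-W_1)\iota_k\|^2\le(K+Z)_{kk}\le C(1+\mathcal G)/\nu_k$ and $\|Z\|\le\min(1,\mathcal G)$. Hence
$$\sum_k\nu_k\|W_2W_1\iota_k\|^2\le2\mathcal G+C\|Z\|(1+\mathcal G)\le C\mathcal G. \tag{B.9}$$
The cross terms thus contribute $\sum_kO_p(\sqrt{\nu_k\delta})\|W_2W_1\iota_k\|^2=o_p(1)\mathcal G$. We conclude that
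$$Q_*(W)-Q_*(W_*)\ge\mathcal G/2. \tag{B.10}$$
If no variable is deleted, the same argument shows that any two minimizers have $\mathcal G=0$. This proves uniqueness.

**Step 5: One variable.** Since $Q(W)\le Q(W_*)$, (B.6) and (B.10) give $\mathcal G\le C|x_j'\Delta x_j|$. Put $\tau^2=\sum_k(v_k'x_j)^2/\nu_k$. We have $(v_k'F\lambda_j)^2\le h_jm(v_k)$, and $V$ is independent of $\xi_j$. Hence
$$\tau^2=O_p\{h_j+(T\mu)^{-1}\}=o_p(1).$$
By the formula for $\Delta$, (B.9) and the Cauchy–Schwarz inequality,
$$|x_j'\Delta x_j|\le C\tau^2(\sqrt{\mathcal G}+\mathcal G)+C\|x_j\|\tau\sqrt{\mathcal G}+\|x_j\|^2\mathcal G/\nu_r .$$
As $\|x_j\|=O_p(1)$, this gives $\mathcal G=O_p(\tau^2)$. Therefore
$$\|(I-VV')W\|=O_p(\tau/\sqrt\mu)=O_p(\epsilon q_j).$$

Return to the rotation of Step 2, and write
$$\hat\lambda_j-\tilde\lambda_j=(W'F-I)(\lambda_j+F'\xi_j)+W'(VV'-FF')\xi_j+W'(I-VV')\xi_j .$$
The first term is $O_p(\epsilon q_j)$ by (B.5). The second is $O_p(\epsilon T^{-1/2})$, because $\|VV'-FF'\|_{\rm F}=O_p(\epsilon)$ and $V$ is independent of $\xi_j$. The third is $O_p(\epsilon q_j)$ by the preceding bound.

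Finally, $T^{-1}\sum_tg_{jt}e_{jt}=O_p\{(T\mu)^{-1/2}\}=O_p(\epsilon q_j)$. This proves (5.1), and (5.2) follows from (A.1).

## Appendix C: Proofs when $N/T\to0$

Put $\eta=\epsilon+\sqrt\gamma$, so that $\sqrt\gamma(1+1/\mu)\le\eta\to0$. The matrix $U=\Lambda M^{-1/2}$ has orthonormal columns and rows of length at most $\sqrt h$. By (A.2), $\tilde\Lambda M^{-1/2}=U+O_p(\epsilon)$. Write
$$M_{zz}=\tilde\Sigma+\Upsilon,\qquad \tilde\Sigma=\tilde\Lambda\tilde\Lambda'+\tilde\Psi,$$
where $\Upsilon$ is the off-diagonal part of $\Xi\Pi\Xi'$. Projecting out the constant and $F$ changes $T^{-1}\sum_te_te_t'$ by $O_p(\gamma)$. So Lemma A.1 and (A.2) give $\|\Upsilon\|=O_p(\sqrt\gamma)$ and $\|\Xi\|=O_p(1)$.

We use the following consequence of the Eckart–Young theorem.

(∗) Let $\Phi$ be diagonal, and let $\Phi-H$ have rank at most $k$. Let $\Phi^\circ$ be $\Phi$ with its $k$ entries of largest modulus set to zero. Then $\|\Phi^\circ\|_{\rm F}\le\|H\|_{\rm F}$.

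**Step 1: The covariance matrix.** Let $\Sigma=LL'+\Psi$ satisfy $\ell(L,\Psi)\le\ell(\tilde\Lambda,\tilde\Psi)$. The bounds in Steps 1 and 2 are uniform over such pairs. Put $H=\Sigma^{-1}-\tilde\Sigma^{-1}$ and $A=\tilde\Sigma^{1/2}H\tilde\Sigma^{1/2}$. The likelihood inequality reads
$$\operatorname{tr}A-\ln|I+A|\le-\operatorname{tr}(\Upsilon H).$$
The matrix $H$ is diagonal plus rank at most $2r$. By (∗), it is diagonal plus a matrix of rank at most $4r$ and Frobenius norm at most $2\|H\|_{\rm F}$.

Since $\Upsilon$ has zero diagonal and $\tilde\Sigma\ge I/2$, the right side is $O_p(\sqrt\gamma)\|A\|_{\rm F}$. By (A.3), $\|A\|_{\rm F}=O_p(\sqrt\gamma)$. Inverting $I+A$ gives
$$\|\tilde\Sigma^{-1/2}(\Sigma-\tilde\Sigma)\tilde\Sigma^{-1/2}\|_{\rm F}=O_p(\sqrt\gamma). \tag{C.5}$$

**Step 2: The variances.** This step is a quantitative form of the row deletion argument of [1]. Put $\Phi=\Psi-\tilde\Psi$. By (C.5), the compression of $\Sigma-\tilde\Sigma$ to the complement of $\tilde\Lambda$ has Frobenius norm $O_p(\sqrt\gamma)$. It differs from $\Phi$ by a matrix of rank at most $4r$. By (∗), $\|\Phi^\circ\|_{\rm F}=O_p(\sqrt\gamma)$ once a set $J$ of $4r$ entries is removed.

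Let $\Lambda_\circ$ be $\tilde\Lambda$ with the rows in $J$ set to zero. By (C.2), $\Lambda_\circ'\Lambda_\circ\ge M/2$. Put $G=\Lambda_\circ(\Lambda_\circ'\Lambda_\circ)^{-1}$, and for $i\in J$ put $a=\iota_i-G\tilde\lambda_i$. Then $\tilde\Lambda'G=I$, $\tilde\Lambda'a=0$, $\|a\|\le2$ and $\Phi G=\Phi^\circ G$.

From $LL'=\tilde\Lambda\tilde\Lambda'+(\Sigma-\tilde\Sigma)-\Phi$ and (C.5),
$$G'LL'G=I+O_p(\eta),\qquad G'LL'a=O_p\big(\sqrt{\gamma(1+1/\mu)}\big),\qquad a'LL'a=-\Phi_{ii}+O_p(\sqrt\gamma).$$
The square matrix $G'L$ is nearly orthogonal, so $\|L'a\|^2=O_p\{\gamma(1+1/\mu)\}=O_p(\sqrt\gamma)$. Hence $\Phi_{ii}=O_p(\sqrt\gamma)$, and
$$\|\Psi-\tilde\Psi\|_{\rm F}=O_p(\sqrt\gamma). \tag{C.6}$$
The set of pairs under consideration is therefore compact inside the parameter space. This proves Proposition 5.1 apart from uniqueness.

**Step 3: The loadings.** From now on $\Phi=\hat\Sigma_{ee}-\tilde\Psi$, $D=\hat\Sigma_{ee}^{-1}$ and $H=\hat\Lambda-\tilde\Lambda$. We have
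$$\Delta_0:=\hat\Lambda\hat\Lambda'-\tilde\Lambda\tilde\Lambda'=\Upsilon-\Phi-\mathcal R .$$
By (2.2) and Weyl's inequality, $\|\mathcal R\|\le C\|\Upsilon-\Phi\|=O_p(\sqrt\gamma)$. Since $\Delta_0$ has rank at most $2r$, $\|\Delta_0\|_{\rm F}=O_p(\sqrt\gamma)$.

We next use a Procrustes argument similar to that of [15]. The rotation of Section 4 makes $\hat\Lambda'\tilde\Lambda$ symmetric and positive semidefinite. Put $Y=(\hat\Lambda+\tilde\Lambda)/2$. Then $\Delta_0=HY'+YH'$, the matrix $Y'H$ is symmetric, and $4Y'Y\ge\tilde\Lambda'\tilde\Lambda\ge M/2$. For $P=I$ or $P=P[Y]$,
$$\|P\Delta_0P\|_{\rm F}^2=2\|PHY'\|_{\rm F}^2+2\operatorname{tr}\{(Y'H)^2\}\ge c\|PHM^{1/2}\|_{\rm F}^2 . \tag{C.7}$$
Taking $P=I$ gives $HM^{1/2}=O_p(\sqrt\gamma)$. With (A.2) and (C.6) this proves Theorem 5.1. It also gives $\hat\Lambda M^{-1/2}=U+O_p(\epsilon)$ and $D\hat\Lambda M^{-1/2}=U+O_p(\eta)$.

Put $\Gamma_0=D\hat\Lambda(\hat\Lambda'D\hat\Lambda)^{-1}$. The normalized error of the factor estimates is
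$$X'\Gamma_0-F=\Pi\Xi'\Gamma_0-FH'\Gamma_0=O_p(\mu^{-1/2}+\sqrt\gamma/\mu).$$
This proves Theorem 6.1.

The component of $H$ along $U$ is smaller. By (2.1), $\mathcal RU=O_p(\eta\sqrt\gamma)$. A variance calculation gives $U'\Upsilon U=O_p(T^{-1/2})$, and $T^{-1}\le h\gamma$. Also $\|U'\Phi U\|\le\sqrt{rh}\,\|\Phi\|_{\rm F}$. So $U'\Delta_0U=O_p(\eta\sqrt\gamma)$. Since $P[Y]=UU'+O_p(\eta)$, (C.7) yields
$$U'HM^{1/2}=O_p(\eta\sqrt\gamma). \tag{C.8}$$

**Step 4: Deleting a variable.** Let $L_1,D_1,\mathcal R_1,U_1,H_1$ be $\hat\Lambda,D,\mathcal R,U,H$ with variable $j$ removed. Let $L_2,D_2,\mathcal R_2$ come from an MLE computed without variable $j$, to which Steps 1–3 apply. The projections $P_k=P[L_k]$ and $\bar P_k=P[D_kL_k]$ are all within $O_p(\eta)$ of $P[U_1]$. Put
$$\Delta=L_1L_1'-L_2L_2',\qquad \varkappa=\|\Delta\|_{\rm F},\qquad \tau=\|M^{-1/2}\hat\lambda_j\|=O_p(\epsilon).$$
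We have $\Delta=P_2\Delta+(I-P_2)\Delta P_1$, and the rows of $P_k$ have length $O_p(\eta)$ uniformly. Hence
$$\|\operatorname{diag}\Delta\|_{\rm F}=O_p(\eta)\varkappa,\qquad \varkappa\le C\|\Delta\bar P_2\| .$$
From $(I-P_2)L_1L_1'=(I-P_2)\Delta$ we get $\|P_1-P_2\|\le C\varkappa/\mu$. By (2.1), $D_1^{-1}-D_2^{-1}=-\operatorname{diag}\Delta$. So
$$\|\bar P_1-\bar P_2\|\le C(1+1/\mu)\varkappa .$$

Again by (2.1), $\mathcal R_2\bar P_2=0$ and $\|\mathcal R_1D_1L_1M^{-1/2}\|\le C\|\mathcal R\|\tau$. The latter gives $\mathcal R_1\bar P_1=O_p(\sqrt\gamma\,\tau)$. Since $\Delta-\operatorname{diag}\Delta=\mathcal R_2-\mathcal R_1$,
$$(\Delta-\operatorname{diag}\Delta)\bar P_2=\mathcal R_1(\bar P_1-\bar P_2)-\mathcal R_1\bar P_1=O_p(\eta\varkappa+\sqrt\gamma\,\tau).$$
It follows that
$$\varkappa=O_p(\sqrt\gamma\,\tau),\qquad \|\bar P_1-\bar P_2\|=O_p(\eta\tau). \tag{C.9}$$
For two maximizers on the full sample, the same argument applies without the term in $\tau$ and gives $\varkappa=0$. This proves uniqueness.

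**Step 5: One variable.** Let $w=(\xi_i'\Pi\xi_j)_{i\ne j}$ and $\Gamma=D_1L_1(L_1'D_1L_1)^{-1}$, so that $\Gamma M^{1/2}=U_1+O_p(\eta)$. Row $j$ of (2.1) reads
$$\hat\lambda_j-\tilde\lambda_j=\Gamma'w-\Gamma'H_1\tilde\lambda_j .$$
By (C.8), $M^{1/2}\Gamma'H_1M^{1/2}=O_p(\eta\sqrt\gamma)$. Also $\sqrt\gamma\,\|M^{-1/2}\tilde\lambda_j\|=O_p(q_j)$.

For a matrix $G$ that depends only on the other variables, $Gw=O_p(\|G\|_{\rm F}T^{-1/2})$. In particular $\|w\|=O_p(\sqrt\gamma)$. Applying this bound to $\bar P_2-P[U_1]$ and using (C.9),
$$\bar P_1w=P[U_1]w+O_p(\eta T^{-1/2}+\eta\tau\sqrt\gamma).$$
Since $\Gamma'=\Gamma'\bar P_1$ and $P[U_1]w=O_p(T^{-1/2})$,
$$M^{1/2}(\hat\lambda_j-\tilde\lambda_j)=U_1'w+O_p(\eta q_j+\eta\tau\sqrt\gamma).$$

Now $\tau\le\|M^{-1/2}\tilde\lambda_j\|+\mu^{-1}\|M^{1/2}(\hat\lambda_j-\tilde\lambda_j)\|$ and $\sqrt\gamma/\mu\to0$. So $\tau\sqrt\gamma=O_p(q_j)$, and the remainder above is $O_p(\eta q_j)$. Moreover,
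$$U_1'w=M^{1/2}T^{-1}\sum_tg_{jt}e_{jt}+O_p(T^{-1}).$$
Multiplying by $(I+M)^{-1/2}$ and using $\eta/\sqrt{1+\mu}\le2\epsilon$ proves (5.1). Finally, by (A.1),
$$|\hat\sigma_j^2-\tilde\sigma_j^2|\le(\tau+\|M^{-1/2}\tilde\lambda_j\|)\,\|M^{1/2}(\hat\lambda_j-\tilde\lambda_j)\|=O_p(\epsilon q_j),$$
which is (5.2).

## Appendix D: Remaining proofs

**The limits in Theorem 5.2.** The vectors $(I+M^{-1})^{-1/2}(f_t+g_{jt})e_{jt}$ are centered and independent over $t$. Their average covariance is $I+O(h)$, and their average fourth moment is bounded. Lyapunov's theorem gives (5.3). The last claim follows from (5.2) and $\tilde\sigma_j^2=T^{-1}\sum_te_{jt}^2+O_p(T^{-1})$. ∎

**Proof of Corollary 5.1.** The first claim follows from (5.1), since $Nh_j=O(1)$. As $\hat\sigma_i^2\ge c$, a Taylor expansion and Theorem 5.1 give
$$\hat\Lambda'\hat\Sigma_{ee}^{-1}\hat\Lambda-M=\Lambda'(\hat\Lambda-\Lambda)+(\hat\Lambda-\Lambda)'\Lambda-\Lambda'(\hat\Sigma_{ee}-I)\Lambda+O_p(\gamma).$$
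By (B.7), or by (C.7) and (A.1), $\|\hat\Lambda-\tilde\Lambda\|_{\rm F}+\|\hat\Sigma_{ee}-\tilde\Psi\|_{\rm F}=o_p(\sqrt\gamma)$. Replacing the estimates by $\tilde\Lambda$ and $\tilde\Psi$ on the right therefore costs $o_p(N/\sqrt T)$. What remains is a sum of $N$ independent terms with means and variances $O(1/T)$, which is $o_p(N/\sqrt T)$. ∎

**Proof of Theorem 6.2.** Only $N\ge T^3$ needs attention. It suffices to prove (B.4) with $\delta=\sqrt\gamma$, because Step 2 of Appendix B then applies unchanged.

Let $\operatorname{Ln}$ equal $\ln$ on $[c_1,\infty)$, and continue it by its tangent below $c_1$. Put
$$S(W)=\sum_i\{\operatorname{Ln}(x_i'\Omega x_i)-\operatorname{Ln}(\xi_i'\Pi\xi_i)\}.$$
Write $x_i'\Omega x_i=\xi_i'\Omega\xi_i+\omega_i+\beta$. The term $\beta$ is odd in $\xi_i$, and $E\beta^2\le4\omega_i/T$. Since $\operatorname{Ln}$ has a Lipschitz derivative,
$$E\operatorname{Ln}(x_i'\Omega x_i)\ge E\operatorname{Ln}(\xi_i'\Omega\xi_i+\omega_i)-C\omega_i/T\ge E\operatorname{Ln}(\xi_i'\Omega\xi_i)+c\omega_i .$$
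By rotational invariance, $E\operatorname{Ln}(\xi_i'\Omega\xi_i)\ge E\operatorname{Ln}(\xi_i'\Pi\xi_i)$. So $ES(W)\ge c\rho$.

Each term of $S$ is a Lipschitz function of $\omega_i+b_i+\|F'\xi_i\|^2$ that vanishes at zero. Symmetrization, contraction and Lemma A.1 give
$$E\sup_{\rho\le u}|S-ES|\le C(u\sqrt h+\sqrt u+\sqrt\gamma).$$
Apply Markov's inequality at the $O(\ln N)$ levels $u=2^k\sqrt\gamma\le CN$. Since $h\le CN^{-1/3}$, we obtain $S(W)\ge c\rho-O_p(\sqrt\gamma)$ uniformly in $W$.

As $\operatorname{Ln}<0$ below $c_1$, (B.2) now gives
$$Q(W)\ge\sum_i\ln\tilde\sigma_i^2+c\rho-\ln|\Omega_f|-O_p(\sqrt\gamma).$$
At $W_0$ we have $x_i'\Omega x_i=\tilde\sigma_i^2+\tilde\lambda_i'M^{-1}\tilde\lambda_i$. Hence $Q(W_0)\le\sum_i\ln\tilde\sigma_i^2+\ln|M|+O_p(1+\gamma/\mu)$, and (B.4) follows as before. ∎

**Proof of Theorem 7.1.** Write $\gamma$ for $\gamma_0$. Put $\chi(t)=t-1-\ln t$, $d_0=1+\sqrt\gamma$ and $\theta_0=d_0^2$. Let $\vartheta(d)=d+\gamma d/(d-1)$ for $d>d_0$, and $\vartheta(d)=\theta_0$ otherwise. This function is nondecreasing and 1-Lipschitz.

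By [8], the $k$th eigenvalue of $XX'$ tends to $\theta_k:=\vartheta(1+\mu_k)$ for $k\le r$, and the next tends to $\theta_0$. For simple $\mu_k>\sqrt\gamma$, the $k$th eigenvector has the squared cosine stated in the theorem. By (2.2) and eigenvector perturbation, it suffices to prove existence and the claim about the variances.

Put $u_i=x_i/\|x_i\|$ and $p_i=\|W'u_i\|^2$. Uniformly in $i$, $\|x_i\|=1+o_p(1)$ and $u_i=\xi_i+o_p(1)$. After subtracting a constant, $Q(W)=\sum_i\ln(1-p_i)-\ln|\Omega|$.

If a symmetric matrix $A$ has leading eigenvalues $z_1,\dots,z_r\ge1$, the maximum of $\operatorname{tr}(W'AW)+\ln|\Omega|$ is $\sum_k\chi(z_k)$. Since $\ln(1-p)\le-p$,
$$\inf Q\le-\sum_{k=1}^r\chi(\theta_k)+o_p(1). \tag{D.1}$$
Fix $p_0\in(0,1)$. We show that every $W$ with $\max_ip_i\ge p_0$ exceeds this bound by a constant. Existence then follows by compactness, and the variance claim follows from $\hat\sigma_i^2=\|x_i\|^2(1-p_i)$.

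Take a small $\eta<p_0$ and put $J=\{i:p_i>\eta\}$. Since $\sum_ip_i\le C$, the set $J$ has at most $C/\eta$ elements. Uniformly over such sets, the Gram matrix of $(u_i)_{i\in J}$ is $I+o_p(1)$.

Compress $WW'$ to the span of these vectors. Write its nonzero eigenvalues, at most $r$ in number, as $1-1/d_l$, with orthonormal eigenvectors $v_l$. Then $\max_ld_l\ge1/(1-p_0)$. Hadamard's inequality gives
$$\sum_{i\in J}\ln(1-p_i)\ge-\sum_l\ln d_l-o_p(1)=\sum_l\{\chi(d_l)-d_l\|W'v_l\|^2\}-o_p(1).$$

Obtain $A_J$ from $\sum_{i\notin J}u_iu_i'$ by replacing its $r$ leading eigenvalues with $\theta_k+\eta$ and capping the others at $\theta_0+\eta$. With probability tending to one, this lowers no eigenvalue for any $J$. For $i\notin J$ we have $\ln(1-p_i)\ge-(1+\eta)p_i$. Hence
$$Q(W)\ge\sum_l\chi(d_l)-\sum_{k=1}^r\chi(z_k)-C\eta,$$
where the $z_k$ are the leading eigenvalues of $A_J+\sum_ld_lv_lv_l'$.

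Call $z\ge\theta_0+2\eta$ admissible if it is at distance at least $\eta$ from every $\theta_k+\eta$. By the Marchenko–Pastur law, $T^{-1}\operatorname{tr}(z-A_J)^{-1}$ tends to a number $\beta(z)\ge1/z$ with $\vartheta(1/\beta(z))=z$.

Write $(z-A_J)^{-1}=z^{-1}I+z^{-2}G(z)$. On admissible points, $G(z)$ is bounded and Lipschitz in $1/z$. For fixed $J$ it is independent of $(\xi_i)_{i\in J}$. The Hanson–Wright inequality, with a union bound over $J$ and a grid of values of $1/z$, gives uniformly
$$v_l'(z-A_J)^{-1}v_{l'}=\beta(z)1\{l=l'\}+o_p(1)z^{-2}.$$

By the inertia formula for Schur complements, adding $\sum_ld_lv_lv_l'$ increases the number of eigenvalues above $z$ by the number of positive eigenvalues of
$$\big(v_l'(z-A_J)^{-1}v_{l'}\big)_{l,l'}-\operatorname{diag}(1/d_l).$$
That number is at most $\#\{l:\vartheta(d_l)\ge z-\eta\}$. So $z_k$ exceeds the $k$th largest member of the combined list $\theta_1,\dots,\theta_r,(\vartheta(d_l))_l$ by at most $C\eta$. Every member of this list is at least $\theta_0$. Hence
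$$Q(W)\ge-\sum_{k=1}^r\chi(\theta_k)+\sum_l\{\chi(d_l)-\chi(\vartheta(d_l))+\chi(\theta_0)\}-C\eta .$$

For $d>d_0$, direct calculation gives
$$\chi(\vartheta(d))-\chi(d)=\gamma+\chi\{1+\gamma/(d-1)\}\le\gamma+\chi(d_0),\qquad \chi(\theta_0)=\gamma+2\chi(d_0).$$
Each term of the sum over $l$ is therefore at least $\chi(\min(d_l,d_0))$. Taking $\eta$ small and comparing with (D.1) completes the proof. ∎

**Proof of Theorem 7.2.** (a) Let $\mu_0=K\sqrt{N/T}$. For the loadings, draw $\lambda_i=\pm\sqrt{\mu_0/N}$ and $f_t\sim\mathcal N(0,1)$ independently. For the factor, draw $f_t=\pm1$ and $\lambda_i\sim\mathcal N(0,\mu_0/N)$. After $f$ is centered and rescaled, the required conditions hold with prior probability tending to one.

Given the signs, the data are $n$ independent $\mathcal N(0,I_p+avv')$ vectors with $v\in\{\pm p^{-1/2}\}^p$. Here $(n,p,a)$ is $(T,N,\mu_0)$ or $(N,T,\mu_0T/N)$. Changing one sign gives Kullback–Leibler divergence at most $2na^2/p=2K^2$.

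Any guess of the sign of $v_{2k-1}v_{2k}$ therefore errs with probability at least $e^{-2K^2}/4$. A consistent estimator of $\pm v$ would recover all but $o_p(p)$ of these signs, which is a contradiction.

(b) Lemma B.1 and (B.1) do not use (C.3). Put $\nu=N/T^2$, so that $\sqrt\gamma=o(\nu)$, and put $t_i=(\omega_i+b_i)/s_i$. Then
$$Q(W)=\sum_i\ln s_i+\sum_i\ln(1+t_i)-\ln(1-\|W\|^2).$$
Hoeffding's inequality gives $\max_i(|s_i-1|+|F'\xi_i|)=o_p(1)$. Using (B.1) and $\lambda_i^2=a/T^2$, we have uniformly in $W$
$$\sum_it_i=\rho-\bar\gamma\|W\|^2+o_p(\nu),\qquad 0\le\rho\le a\nu,\qquad \sum_i\{t_i+(W'\xi_i)^2/s_i\}^2=o_p(\nu).$$

Suppose that $W/\|W\|$ is within a small distance $\eta$ of $\pm F$. Then $\max_i|t_i|\le\eta$. The law of large numbers gives $\sum_i(F'\xi_i)^4=(3+o_p(1))\nu$. With Lemma B.1(b) and Minkowski's inequality, $\sum_it_i^2\le(3+C\eta)\nu$. Thus
$$Q(W)\ge\sum_i\ln s_i-\bar\gamma-(3/2+C\eta)\nu .$$

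Now take $W$ proportional to the centered first coordinate vector, with $\|W\|^2=1-1/\gamma$. Then $\max_i|t_i|=o_p(1)$ and $\sum_it_i^2=(3+\kappa+o_p(1))\nu$. Since $\ln\gamma=o(\nu)$,
$$Q(W)\le\sum_i\ln s_i-\bar\gamma+\{a-(3+\kappa)/2+o_p(1)\}\nu .$$
For small $\eta$ this value is the smaller one. The estimated factor is proportional to the minimizing $W$, so the claim follows.

(c) Take a symmetric three-point law with variance one and $P(e_{it}=0)=e^{-b/2}$. With probability tending to one, two variables have all their errors equal to zero, so that $x_i=F$ for both. Then $Q(\sqrt{1-t}\,F)\le\ln t+O(1)\to-\infty$ as $t\downarrow0$. If some $x_i$ is zero, the likelihood is unbounded in any case.

(d) We may assume $k_N\le\sqrt N$. Put $n=\lceil N/k_N\rceil$. Let $\lambda_i=\sqrt{\mu/n}$ for $i\le n$, and $\lambda_i=0$ otherwise.

First fix $\mu>1$. By the proof of Theorem 7.1 and (2.2), up to sign,
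$$\hat\Lambda=a\Lambda+v+o_p(1),\qquad a=(1-\mu^{-3})^{1/2}.$$
Here $v$ is a bounded multiple of the component, orthogonal to $\Lambda$, of the leading eigenvector of $XX'$. Its direction is uniform by rotational invariance. Since $n=o(N)$, it follows that $\sum_{i\le n}(|\hat\lambda_i|-a\lambda_i)^2=o_p(1)$.

Now let $\mu\to\infty$ so slowly that this sum is $o_p\{\mu(1-a)^2\}$, that $(1-a)\sqrt{T\mu/n}\to\infty$, and that $\mu\le n$. Assumptions A–C hold, and the MLE is unique up to sign with probability tending to one. The first $n$ variables are exchangeable, so $|\hat\lambda_1|-a\lambda_1=o_p\{(1-a)\lambda_1\}$. Therefore $\sqrt T(|\hat\lambda_1|-\lambda_1)\to-\infty$ in probability. ∎
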